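# On Accelerated Convergence of Adaptive Restart on Quadratics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nesterov's method attains the optimal complexity $\sqrt\kappa\log(1/\varepsilon)$ if its momentum is reset about every $\sqrt\kappa$ steps. Since the condition number $\kappa$ is rarely known, resets are commonly triggered by the function and gradient rules of O'Donoghue and Candès, who argued heuristically that these rules recover the optimal complexity on quadratics. We show that they do not. Their worst-case complexity on quadratics is $\Theta(\kappa\log(1+\kappa^{-1/2}\varepsilon^{-1/3}))$, which at high accuracy is that of gradient descent. They also fail on large Gaussian least squares problems. The proof transfers the concentration analysis of the No-U-turn Sampler to restart criteria. In contrast, we prove that the speed rule of Su, Boyd and Candès attains the optimal complexity on every quadratic, in every dimension.

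## 1 Introduction

Large optimization problems are mostly solved with gradient information alone, at a cost governed by their conditioning. On a smooth, strongly convex objective with condition number $\kappa$, gradient descent reduces the optimality gap by a factor $\varepsilon$ in $O(\kappa\log(1/\varepsilon))$ steps. Momentum lowers this to $O(\sqrt\kappa\log(1/\varepsilon))$, which is optimal already for quadratics [12].

This gain requires tuning. In Nesterov's method [13] the momentum grows until the iterates overshoot and oscillate. Restarting after order $\sqrt\kappa$ steps gives the optimal complexity, but presupposes knowledge of $\kappa$. O'Donoghue and Candès [15] therefore proposed to restart when the objective increases (*function rule*) or when the step points uphill (*gradient rule*). Su, Boyd and Candès [17] proposed to restart when the steps get shorter (*speed rule*).

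The standard justification of the first two rules is the analysis of quadratics in [15, §4]. It freezes the momentum, keeps only the smallest eigenvalue, and concludes that restarts occur about every $\frac{\pi+3}2\sqrt\kappa$ steps, which would give the optimal complexity.

Rigorous results are weaker. Linear convergence, without the accelerated dependence on $\kappa$, is known for the speed rule in continuous time [17] and for the gradient rule [4]. The latter work also covers the continuous-time gradient rule on quadratics. One-dimensional objectives are treated in [11]. Accelerated guarantees exist for other restart schemes designed for that purpose, for example [1, 7]. Recently, Bao, Chen, Li and Sun [5] constructed smooth, strongly convex objectives on which the gradient rule never fires. Trivial cases aside, no quadratic has this property (Remark 8). To our knowledge, the original question has thus remained open:

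> *Does adaptive restart attain the optimal complexity on quadratic objectives?*

We answer it for all three rules. For the function and gradient rules the answer is no: their worst-case complexity is of the same order as that of never restarting. For the speed rule the answer is yes, and it extends locally to twice continuously differentiable objectives.

The approach comes from sampling. The No-U-turn Sampler also discards its momentum when a quadratic diagnostic changes sign. Building on [6], Oberdörster [14] used the Hanson–Wright inequality to show that, for high-dimensional Gaussians, this diagnostic concentrates around a deterministic function of time given by a trace. The self-tuned method then coincides with a non-adaptive one, and one scale can hide the turns of another. We apply this reduction to restart criteria and show that a continuum of scales can hide *every* turn.

Concentration of function values and gradient norms is known for non-adaptive methods on random least squares problems [16]. Here we need the sign of an oscillatory integral whose leading order cancels, and determining this sign is the main part of the work.

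Section 2 introduces the method and analyzes a single eigenmode. Section 3 establishes concentration and applies it to random least squares problems and to spectra with a flat edge. Section 4 gives the complexity bounds. The main results are Proposition 5 and Theorem 9.

## 2 Nesterov's Method with Adaptive Restart

We use the step size $1/L$, where $L$ bounds the Hessian. After translating and rescaling, $L=1$ and
$$f(x)=\tfrac12\,x\cdot Hx\quad\text{on }\mathbb R^d,\qquad \operatorname{spec}(H)\subset[1/\kappa,1].$$
The letters $c,C$ and the symbols $\lesssim,\asymp,O$ refer to positive constants. These are absolute, except that for the speed rule they may depend on the parameter $k_{\min}$ below.

### 2.1 The Accelerated Gradient Method

Starting from $y_0=x_0$, the method iterates
$$x_k=y_{k-1}-\nabla f(y_{k-1}),\qquad v_k=x_k-x_{k-1},\qquad y_k=x_k+\beta_kv_k.\tag{1}$$
We allow any momentum sequence of the form
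$$\beta_k=\frac{a_k}{a_k+3},\qquad a_1=0,\qquad \delta_k:=a_{k+1}-a_k-1\in\Bigl[0,\frac1{2k}\Bigr].\tag{2}$$

Both standard choices are covered. The first is $\beta_k=(k-1)/(k+2)$, for which $\delta_k=0$. The second, used in [13, 15], is $\beta_k=(t_k-1)/t_{k+1}$ with $t_1=1$ and $t_{k+1}^2-t_{k+1}=t_k^2$. Here $\tau_k=t_{k+1}-t_k=\frac12+(t_k^2+\frac14)^{1/2}-t_k$ is decreasing, and $0\le\tau_k-\frac12\le\frac1{4(k+1)}$. The recursion gives $a_k+3=2t_{k+1}-\tau_k^2/(1+\tau_k)$. Since $\tau^2/(1+\tau)$ has derivative in $[0,1]$, we get $0\le\delta_k\le\tau_k+\tau_{k+1}-1\le\frac1{2k}$.

Under (2), $a_k=k+O(\log 2k)$ and $1-\beta_k\asymp1/k$. Set $s_1=1$ and $s_{k+1}=1+\beta_ks_k$. Induction gives $s_k\le(a_k+3)/4$ for $k\ge2$. Hence
$$(1-\beta_k)s_k\le\tfrac34\quad(k\ge2),\qquad k/4\le s_k\le k.\tag{3}$$

### 2.2 The Restart Criteria

At step $k$,

- the function rule fires if $f(x_k)>f(x_{k-1})$;
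- the gradient rule fires if $\nabla f(y_{k-1})\cdot v_k>0$;
- the speed rule fires if $|v_k|<|v_{k-1}|$ and $k\ge k_{\min}$, for a fixed $k_{\min}\ge3$.

When the chosen rule fires, the current *epoch* ends with length $k$, and (1) begins anew from $x_k$ or from $x_{k-1}$. Both conventions are in use [11], and our results hold for either. We write $x^{(N)}$ for the point produced by the $N$-th gradient evaluation overall.

With $v_0=0$, the descent lemma and convexity give
$$f(x_k)-f(x_{k-1})\le\nabla f(y_{k-1})\cdot v_k+\tfrac12|\nabla f(y_{k-1})|^2=\tfrac12\bigl(\beta_{k-1}^2|v_{k-1}|^2-|v_k|^2\bigr).$$
Therefore, under any of the three rules, a restart at step $k$ implies
$$k\ge3\quad\text{and}\quad|v_k|\le|v_{k-1}|.\tag{4}$$

### 2.3 The Dynamics of a Single Mode

Write an eigenvalue of $H$ as $\lambda=\sin^2\theta$ with $\theta\in(0,\pi/2]$. Within an epoch, the corresponding coordinates of $x_k$, $y_k$ and $-v_k$ are multiples $P_k$, $Q_k$ and $V_k$ of the coordinate of $x_0$.

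Define $Z_k=R_k+iS_k$ by $Z_1=1$ and
$$Z_{k+1}=T_kZ_k,\qquad T_k\zeta=e^{i\theta}(\operatorname{Re}\zeta+i\beta_k\operatorname{Im}\zeta).\tag{5}$$
Induction on (1) gives
$$P_k=R_k\cos^{k+1}\theta,\qquad Q_{k-1}=R_k\cos^{k-1}\theta,\qquad V_k=S_k\sin\theta\cos^k\theta,\tag{6}$$
the first two for $k\ge1$ and the last for $k\ge2$. Set $E_k=|Z_k|^2$ and $W_k=Z_k^2$. From (5),
$$E_{k+1}=E_k-(1-\beta_k^2)S_k^2\le1,\qquad |S_k|\le s_k\sin\theta\le k\theta.\tag{7}$$

Recursion (5) is a form of Szegő's recursion. For $\beta_k=(k-1)/(k+2)$, the $R_k$ are Gegenbauer polynomials in $\cos\theta$ [9], and the next lemma reduces to classical facts. Primes denote derivatives in $\theta$, and $\ell=\ell(\theta)=\log(4/\theta)$.

**Lemma 1.** *Uniformly in $k\ge2$ and $\theta\in(0,\pi/2]$,*
$$E_k\asymp(1+k\theta)^{-3},\tag{8}$$
$$Z_k'=ikZ_k-3iS_k\cot\theta+O(\ell|Z_k|).\tag{9}$$
*Moreover, there is a constant $A\ge3$ such that*
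$$\int_{\theta_1}^{2\theta_1}R_k^2\,d\theta\gtrsim k^{-3}\theta_1^{-2}\qquad\text{whenever }A/k\le\theta_1\le\pi/4.\tag{10}$$

We use (9) through its two consequences
$$(R_k^2)'=-2kR_kS_k+O(\ell E_k),\qquad W_k'=2ikW_k+3(E_k-W_k)\cot\theta+O(\ell E_k).\tag{11}$$

*Proof.* Put $p_k=(1+\beta_k)/2$ and $\alpha_k=3/(2a_k+3)$. Then $T_k\zeta=p_ke^{i\theta}(\zeta+\alpha_k\bar\zeta)$ and $p_k=1/(1+\alpha_k)$. The sequence $\alpha_k$ decreases and equals $\frac3{2k}+O(k^{-2}\log2k)$. Hence $\pi_{k,j}=p_j\cdots p_{k-1}\asymp(j/k)^{3/2}$.

Let $T_{k,j}=T_{k-1}\cdots T_j$, and write $T_{k,j}\zeta=\pi_{k,j}e^{i(k-j)\theta}Y_k$. Then $Y_j=\zeta$ and
$$Y_{k+1}=Y_k+\omega_k\bar Y_k,\qquad\omega_k=\alpha_ke^{-2i(k-j)\theta}.$$
We remove the oscillating term by a Harris–Lutz transformation [8]. By Abel summation, $b_k=\sum_{l\ge k}\omega_l$ satisfies $|b_k|\le\alpha_k/\sin\theta$. Furthermore,
$$Y_{k+1}+b_{k+1}\bar Y_{k+1}=Y_k+b_k\bar Y_k+b_{k+1}\bar\omega_kY_k,\qquad\sum_{k\ge j}|b_{k+1}\omega_k|\lesssim\frac1{j\theta}.$$
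Gronwall's inequality now gives, for a large constant $C_0$,
$$T_{k,j}\zeta=\pi_{k,j}e^{i(k-j)\theta}\Bigl(\zeta+O\Bigl(\frac{|\zeta|}{j\theta}\Bigr)\Bigr)\qquad\text{for }k\ge j\ge C_0/\theta.\tag{12}$$

By (7), $E_k\ge1-Ck^2\theta^2\ge\frac12$ for $k\le c/\theta$. Also $E_2=1$ and $E_{k+1}\ge\beta_k^2E_k$. Thus $E_k\asymp1$ up to $k=\lceil C_0/\theta\rceil$, and (12) yields (8).

For (9), let $\Psi_k=Z_k'-ia_kZ_k-3i(R_k-S_k\cot\theta)$. Using $\beta_k(a_k+3)=a_k$ and $R_{k+1}-S_{k+1}\cot\theta=-\beta_kS_k/\sin\theta$, we compute
$$T_k\bigl(ia_kZ_k+3i(R_k-S_k\cot\theta)\bigr)=ia_kZ_{k+1}+3i(R_{k+1}-S_{k+1}\cot\theta).$$
Since $Z_{k+1}'=iZ_{k+1}+T_kZ_k'$, it follows that $\Psi_{k+1}=T_k\Psi_k-i\delta_kZ_{k+1}$. We have $T_1\Psi_1=0$ and $\sum_{j<k}\delta_j=a_k-(k-1)$. Therefore
$$Z_k'=i(k-1)Z_k+3i(R_k-S_k\cot\theta)-\sum_{j=2}^k\delta_{j-1}\bigl(T_{k,j}(iZ_j)-iZ_k\bigr).$$
By (8), (12) and $\|T_j\|\le1$, the last bracket is $O(\min(1,\frac1{j\theta})|Z_k|)$. With $\delta_j\le\frac1{2j}$, the sum is $O(\ell|Z_k|)$. This proves (9) and hence (11).

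Finally, integrating $W_k'=2ikW_k+O(E_k/\theta)$ shows that $|\int_{\theta_1}^{2\theta_1}W_k|\lesssim k^{-1}(k\theta_1)^{-3}$. As $2R_k^2=E_k+\operatorname{Re}W_k$, (10) follows from (8) for large $A$. ∎

## 3 Concentration of the Restart Criteria and Hidden Restarts

In this section, $x_k$, $y_k$ and $v_k$ denote the iterates (1) without restarts. They agree with the adaptive method until its rule first fires.

### 3.1 Concentration of the Restart Criteria

For a probability measure $\nu$ on $[0,\pi/2]$, define the *profiles*
$$F_k(\nu)=\int P_k^2\,d\nu,\qquad G_k(\nu)=-2\int Q_{k-1}V_k\,d\nu.\tag{13}$$
Let $\nu_d$ be the empirical distribution of the angles $\theta$ associated with the eigenvalues of $H$. The following is the counterpart of the concentration inequality for U-turns in [14].

**Theorem 2.** *Let $x_0\sim\mathcal N(0,H^{-1})$. For $r\in(0,1]$, each of the events*
$$\Bigl|\tfrac2df(x_k)-F_k(\nu_d)\Bigr|\ge r\quad(k\ge0),\qquad\Bigl|\tfrac2d\nabla f(y_{k-1})\cdot v_k-G_k(\nu_d)\Bigr|\ge r\quad(k\ge1)$$
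*has probability at most $2e^{-cdr^2}$.*

*Proof.* For $\eta\sim\mathcal N(0,I_d)$ and symmetric $B$, the Hanson–Wright inequality [18, Theorem 6.2.1] states
$$\mathbb P(|\eta\cdot B\eta-\operatorname{tr}B|\ge r)\le2\exp\bigl(-c\min(r^2/\|B\|_F^2,\ r/\|B\|)\bigr).$$
Both random variables are quadratic forms in $\eta=H^{1/2}x_0$. The eigenvalues of these forms are the values of $P_k^2/d$ and of $-2Q_{k-1}V_k/d$ on the spectrum of $H$. By (6) and (7), they have modulus at most $2/d$. ∎

### 3.2 Reduction to the Method without Restarts

**Proposition 3.** *Let $x_0\sim\mathcal N(0,H^{-1})$, and let $\nu_d\to\nu$ weakly as $d\to\infty$. Suppose that*
$$G_k(\nu)<0\quad\text{and}\quad F_k(\nu)<F_{k-1}(\nu)\qquad\text{for }3\le k\le K.\tag{14}$$
*Then, with probability tending to one, neither the function nor the gradient rule fires in the first $K$ steps, and $f(x_k)\ge\frac12F_K(\nu)f(x_0)$ for all $k\le K$.*

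*Proof.* The integrands in (13) are continuous, so the profiles of $\nu_d$ converge to those of $\nu$. By Theorem 2, the finitely many strict inequalities (14) carry over to the restart criteria. By (4), no rule fires earlier than step 3. On this event $f(x_k)$ is non-increasing up to step $K$. Finally, $f(x_K)/f(x_0)\to F_K(\nu)$ in probability. ∎

We verify (14) for the following measures. Let $\theta_0=\arcsin\kappa^{-1/2}$. Call $\rho:[0,\pi/2]\to[0,1]$ an *edge function* if it is absolutely continuous and non-decreasing, vanishes on $[0,\theta_0]$, and satisfies $1-\rho(\theta)\le3/(\kappa\theta^2)$. For integers $1\le M\le\kappa$ and $n\ge k$, set
$$\nu_{M,\rho}(d\theta)\propto\rho(\theta)\cos^{2M}\theta\,d\theta,\qquad I(k,n)=\int_0^{\pi/2}R_kS_k\,\rho(\theta)\sin\theta\cos^{2n-1}\theta\,d\theta.\tag{15}$$
Note that $P_k^2-P_{k-1}^2\le-2P_kV_k$. By (6), both inequalities in (14) therefore hold for $\nu_{M,\rho}$ at step $k$ as soon as
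$$I(k,k+M)>0\quad\text{and}\quad I(k,k+M+1)>0.\tag{16}$$
Moreover, $\int\rho\cos^{2M}\theta\,d\theta\lesssim M^{-1/2}$. For large $\kappa$, (10) with $\theta_1=A\kappa^{-1/2}$ thus gives
$$F_k(\nu_{M,\rho})\gtrsim\sqrt M\,\kappa\,k^{-3}e^{-Ck/\kappa}\qquad\text{for }k\ge\sqrt\kappa.\tag{17}$$

### 3.3 Random Least Squares Problems

**Lemma 4.** *There is a constant $c_1\in(0,1)$ such that $I(k,n)>0$ for every edge function and all $2\le k\le n\le c_1\kappa$.*

We first apply the lemma to the standard random test problem. Let $X\in\mathbb R^{d'\times d}$ and $b\in\mathbb R^{d'}$ have independent standard Gaussian entries. Minimize $\frac12|Xx-b|^2$ from $x_0=0$ with step size $\|X\|^{-2}$. Let $d/d'\to r\in(0,1)$, and put $\kappa=(1+\sqrt r)^2/(1-\sqrt r)^2$.

**Proposition 5.** *Fix $r$ such that $\kappa\ge C$. With probability tending to one as $d\to\infty$, neither the function nor the gradient rule fires during the first $c\kappa$ steps, and the optimality gap stays above $c\kappa^{-2}$ times its initial value during these steps.*

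The heuristic of [15] predicts a first restart after order $\sqrt\kappa$ steps. It predicts accuracy $c\kappa^{-2}$ after order $\sqrt\kappa\log\kappa$ steps. Both predictions fail here.

*Proof.* We use the Marchenko–Pastur law and the convergence of the extreme eigenvalues [3]. They state that, almost surely, the condition number of $H=X^\top X/\|X\|^2$ tends to $\kappa$, and its spectral distribution tends to the law with density proportional to $\lambda^{-1}\sqrt{(1-\lambda)(\lambda-1/\kappa)}$ on $[1/\kappa,1]$. In the variable $\theta$, this law is $\nu_{1,\rho}$ with the edge function
$$\rho(\theta)=\Bigl(1-\frac1{\kappa\sin^2\theta}\Bigr)_+^{1/2}.$$
Given $X$, the initial error is a centered Gaussian with covariance $(X^\top X)^{-1}$, a multiple of $H^{-1}$. Rescaling the initial error affects neither the rules nor the relative gap. Proposition 3 therefore applies with $K=\lfloor c_1\kappa\rfloor-2$, by (16) and Lemma 4. By (17), $F_K\gtrsim\kappa^{-2}$. ∎

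*Proof of Lemma 4.* Let $B$ be a large constant, and write $w=\rho\sin\theta\cos^{2n-1}\theta$.

*Case 1: $k^2>Bn$.* Put $\theta_1=A\max(k^{-1},\kappa^{-1/2})$. Then $n\theta_1^2\le A^2\max(B^{-1},c_1)$, which we may make as small as we wish. The function $w$ vanishes at both endpoints, so (11) gives
$$2kI(k,n)=\int w'R_k^2\,d\theta+O\Bigl(\int w\ell E_k\,d\theta\Bigr).$$
Since $\rho$ is non-decreasing,
$$w'\ge\rho\,(1-2n\sin^2\theta)\cos^{2n-2}\theta.$$
The right side is at least $\frac14$ on $[\theta_1,2\theta_1]$, non-negative on $[0,(2n)^{-1/2}]$, and at least $-2$ everywhere. Also, $w\le\theta\,\mathbf 1_{\theta\ge\theta_0}$. Hence (8) and (10) yield
$$2kI(k,n)\ge k^{-3}\bigl(c\theta_1^{-2}-Cn-C\theta_1^{-1}\ell(\theta_1)\bigr).$$
This is positive for large $B$ and small $c_1$. Fix such a $B$.

*Case 2: $k^2\le Bn$.* We use a positivity argument for connection coefficients in the spirit of Askey [2]. Let $\mathcal C$ be the cone of non-negative combinations of the Chebyshev polynomials $U_l=\sin((l+1)\theta)/\sin\theta$. It contains $\cos\theta=U_1/2$. It is closed under products, because $U_jU_l=U_{|j-l|}+U_{|j-l|+2}+\dots+U_{j+l}$.

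By (5), $R_{k+1}=2p_kR_k\cos\theta-\beta_kR_{k-1}$ for $k\ge2$. The functions $r_k=R_k/\pi_{k,1}$ thus satisfy $r_1=U_0$, $r_2=U_1$ and
$$r_{k+1}=2r_k\cos\theta-r_{k-1}+\gamma_kr_{k-1},$$
where, by (2),
$$\gamma_k=1-(1-\alpha_k)(1+\alpha_{k-1})=\alpha_k\alpha_{k-1}\bigl(1-\tfrac23(a_k-a_{k-1})\bigr)\ge0.$$
Consequently $r_{k+1}=U_k+\sum_{j=2}^k\gamma_jU_{k-j}r_{j-1}$, and $R_k\in\mathcal C$ by induction. The functions $\tilde S_k=S_k/\sin\theta$ satisfy $\tilde S_{k+1}=R_k+\beta_k\tilde S_k\cos\theta$, so they lie in $\mathcal C$ too.

Thus $R_k\tilde S_k\cos\theta\in\mathcal C$. It is an even polynomial in $\cos\theta$ of degree at most $2k-2$, with value $s_k$ at $\theta=0$. It is therefore $s_k$ times a convex combination of the functions $U_{2l}/(2l+1)$ with $l<k$. For $m=n-1\ge l$, the binomial expansion of $\cos^{2m}\theta$ gives
$$\int_0^{\pi/2}\frac{U_{2l}}{2l+1}\sin^2\theta\cos^{2m}\theta\,d\theta=\frac{\pi}{4^{m+1}(m+l+1)}\binom{2m}{m-l}.$$
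Since $l^2\le Bn$, Stirling's formula bounds this below by $c_Bn^{-3/2}$, with $c_B>0$ depending only on $B$. If $\rho$ were identically $1$, we would thus have $I(k,n)\ge c_Bkn^{-3/2}/4$.

By (7) and the bound on $1-\rho$, inserting $\rho$ changes the integral by at most
$$\frac{3k}\kappa\int_0^{\pi/2}\cos^{2n-1}\theta\,d\theta\lesssim\frac k{\kappa\sqrt n}\le c_1kn^{-3/2}.$$
Decreasing $c_1$ completes the proof. ∎

### 3.4 Spectra with a Flat Edge

After order $\kappa$ steps, only eigenvalues near $1/\kappa$ contribute. If the spectral density vanishes there to infinite order, their oscillations continue to cancel. For $\kappa\ge2$, let
$$z=-\kappa\log\cos^2\theta-z_0,\qquad z_0=-\kappa\log(1-1/\kappa)\in[1,2],\qquad\rho_*=e^{-1/z}\,\mathbf 1_{z>0}.$$
This is an edge function, since $1-\rho_*\le3/(z+z_0)$ and $z+z_0\ge\kappa\theta^2$.

**Lemma 6.** *Let $\kappa\ge C$ and $\rho=\rho_*$. Then $I(k,n)>0$ whenever $n\ge c_1\kappa$ and $n/2\le k\le n$.*

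Take $M=\lfloor c_1\kappa/4\rfloor$. For large $\kappa$, every pair $(k,n)$ occurring in (16) is covered by Lemma 4 or Lemma 6. Together with (17), this gives the following.

**Proposition 7.** *For $\kappa\ge C$, the measure $\nu_*=\nu_{M,\rho_*}$ satisfies (14) for every $K$, and*
$$F_k(\nu_*)\gtrsim(\sqrt\kappa/k)^3e^{-Ck/\kappa}\qquad\text{for }k\ge\sqrt\kappa.$$

*Proof of Lemma 6.* Put $\sigma=n/\kappa\ge c_1$, $u=\sqrt\kappa\tan\theta$, and $g=e^{-\psi(z)}$ with $\psi(z)=1/z+\sigma z$. Then $I(k,n)$ is a positive multiple of $\int w\operatorname{Im}W_k\,d\theta$, where now $w=ug$. All integrals in $\theta$, and the norm $\|\cdot\|_1$, are taken over $(\theta_0,\pi/2)$. On this interval,
$$z'=2\sqrt\kappa\,u,\qquad u'=\sqrt\kappa\,(1+u^2/\kappa),\qquad1\le u^2\le(z+2)e^{(z+2)/\kappa}.$$

*Step 1: derivatives of the weight.* We claim that
$$\|w^{(j)}\|_1+\|g^{(j)}\|_1\lesssim\bigl(\sqrt\kappa\,\sigma^{3/4}\bigr)^j\|w\|_1\qquad\text{for }0\le j\le4.\tag{18}$$
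Under the probability measure $w\,d\theta/\|w\|_1$, the variable $z$ has density proportional to $e^{-\psi}$. So $t=\log(\sqrt\sigma z)$ has density proportional to $\exp(t-2\sqrt\sigma\cosh t)$. By Laplace's method, for each fixed $p$ and uniformly in $\sigma\ge c_1$, the $L^p$ norms of $t$ and $e^{|t|}$ are $O(\sigma^{-1/4})$ and $O(1)$, respectively. Now
$$\partial_z\psi=\sigma(1-e^{-2t}),\qquad|\partial_z^j\psi|=j!\,\sigma^{(j+1)/2}e^{-(j+1)t}\quad(j\ge2).$$
Thus $\partial_z^j\psi$ is $O(\sigma^{3j/4})$ in $L^p$ for $1\le j\le4$. By Hölder's inequality, so is $(\partial_z^jg)/g$.

The law of $z$ is stochastically decreasing in $\sigma$, so $e^{c_1z/2}$ has bounded expectation. For large $\kappa$, it follows that $u$ is bounded in $L^{10}$. The chain rule gives
$$|w^{(j)}|+|g^{(j)}|\lesssim\kappa^{j/2}u^{j+1}\sum_{l\le j}|\partial_z^lg|,$$
and the Cauchy–Schwarz inequality proves (18). These derivatives vanish at both endpoints, so no boundary terms appear below.

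*Step 2: the main term.* Multiply the second identity in (11) by $w$, integrate, and take real parts. Since $w\cot\theta=\sqrt\kappa\,g$,
$$2k\int w\operatorname{Im}W_k=3\sqrt\kappa\int\frac{E_k}u\,w+\operatorname{Re}\int(w'-3\sqrt\kappa\,g)W_k+O\Bigl(\int w\ell E_k\Bigr).\tag{19}$$
Let $\bar E=(\sqrt\kappa/k)^3$. By (8), $E_k\lesssim\bar E$ on the whole interval. On a set carrying half the mass of $w$ we have $u\le C$, and there $E_k\gtrsim\bar E$. Hence the first term on the right of (19) is at least $c\sqrt\kappa\,\bar E\|w\|_1$. The last term is $O(\bar E\|w\|_1\log\kappa)$.

*Step 3: the oscillating term.* By (11), $W_k'=2ikW_k+O(\sqrt\kappa\bar E)$. For smooth $\chi$ vanishing at the endpoints, this gives
$$\Bigl|\int\chi W_k\Bigr|\lesssim\frac1k\Bigl|\int\chi'W_k\Bigr|+\frac{\sqrt\kappa}k\bar E\|\chi\|_1.\tag{20}$$
Since $k\asymp\sigma\kappa$, we have $\sqrt\kappa\,\sigma^{3/4}/k\lesssim\kappa^{-1/2}$. Apply (20) successively to $\chi=w',w'',w'''$ and use (18):
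$$\Bigl|\int w'W_k\Bigr|\lesssim\bar E\Bigl(\frac{\|w^{(4)}\|_1}{k^3}+\sqrt\kappa\sum_{j=1}^3\frac{\|w^{(j)}\|_1}{k^j}\Bigr)\lesssim\bar E\|w\|_1\Bigl(\frac{\kappa^2\sigma^3}{k^3}+1\Bigr)\lesssim\bar E\|w\|_1.$$
One application to $\chi=g$ likewise gives $\sqrt\kappa\,|\int gW_k|\lesssim\bar E\|w\|_1$.

Altogether, the right side of (19) is at least $\bar E\|w\|_1(c\sqrt\kappa-C\log\kappa)$. This is positive for large $\kappa$. ∎

**Remark 8.** On a fixed quadratic, the gradient rule eventually fires unless $x_1$ is the minimizer. Indeed, consider the smallest eigenvalue present in $x_0$. Its phase $\arg W_k$ advances by $2\theta+o(1)$ per step, with $0<2\theta<\pi$. So $\operatorname{Im}W_k/E_k$ is below a fixed negative number infinitely often. By (6) and (8), all larger eigenvalues are eventually negligible in comparison. This is the mechanism identified in [15]. Proposition 7 shows that the time until it sets in admits no bound in terms of $\kappa$ alone.

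## 4 Complexity of Adaptive Restart on Quadratics

For a given rule, let $N(\kappa,\varepsilon)$ be the least integer such that $f(x^{(N)})\le\varepsilon f(x_0)$ for all $N\ge N(\kappa,\varepsilon)$. The inequality is required for all dimensions, all initial points, and all $H$ with spectrum in $[1/\kappa,1]$.

**Theorem 9.** *Assume (2).*

*(i) For the function rule and for the gradient rule,*
$$N(\kappa,\varepsilon)\asymp\kappa\log\bigl(1+\kappa^{-1/2}\varepsilon^{-1/3}\bigr)\qquad\text{for all }\kappa\ge C\text{ and }0<\varepsilon\le c.$$
*The lower bound also applies to the first time accuracy $\varepsilon$ is reached, and it is attained in dimension $O(N(\kappa,\varepsilon))$.*

*(ii) For the speed rule,*
$$N(\kappa,\varepsilon)\lesssim\sqrt\kappa\log(1/\varepsilon)\qquad\text{for all }\kappa\ge1\text{ and }0<\varepsilon\le\tfrac12.$$

The complexity in (i) is of order $\sqrt\kappa\,\varepsilon^{-1/3}$ for $\varepsilon\ge\kappa^{-3/2}$. For $\varepsilon\le\kappa^{-2}$ it is of order $\kappa\log(1/\varepsilon)$, as for gradient descent. The proof gives the same two-sided bound for the method without restarts. The dimension of the examples grows with $\kappa$ and $1/\varepsilon$, and we claim no such lower bound in fixed dimension.

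The bound in (ii) is optimal among first-order methods [12]. It also shows that the speed rule adapts to the local condition number, as anticipated in [15, §4.6] for the other two rules.

**Corollary 10.** *Let $f$ be any function that is twice continuously differentiable near a stationary point $x_*$, with $\operatorname{spec}\nabla^2f(x_*)\subset[1/\kappa,1)$. Started sufficiently close to $x_*$, the method with the speed rule satisfies*
$$|x^{(N)}-x_*|\le C_f\,e^{-cN/\sqrt\kappa}\,|x_0-x_*|,$$
*where only $C_f$ depends on $f$.*

In §4.1 we show that early restarts are harmless on quadratics. In §4.2 we show that the speed rule is never late. Both statements are combined with Proposition 7 in §4.3.

### 4.1 Early Restarts

Decompose $f(x)=\sum_le_l(x)$, where $e_l(x)$ is the contribution of the $l$-th eigenvector, with eigenvalue $\lambda_l$. For an integer $m\ge1$, let
$$\Phi_m(x)=\sum_le_l(x)\min(\lambda_l,m^{-2}).$$
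Since $|P_k|\le1$, within an epoch $\Phi_m$ never exceeds its initial value.

**Lemma 11.** *If an epoch satisfies (4) at step $k$, then $\Phi_m(x_j)\le(1-c)\Phi_m(x_0)$ for $j\in\{k-1,k\}$ and all $m\le k$.*

*Proof.* Call $\lambda$ *slow* if $k^2\lambda\le\frac18$, and *fast* otherwise. By (1),
$$V_j=\beta_{j-1}V_{j-1}+\lambda Q_{j-1}.$$
As $|Q_{j-1}|\le1$, we have $|V_j|\le\lambda s_j$ and $P_j\ge1-\lambda j^2$. As long as $j^2\lambda\le\frac18$, it follows that $Q_{j-1}\ge P_j\ge\frac78$ and $V_j\ge\frac78\lambda s_j$.

For slow $\lambda$, (3) gives $V_k-V_{k-1}\ge(\frac78-\frac34)\lambda$. Hence $V_k^2-V_{k-1}^2\gtrsim k\lambda^2$.

For fast $\lambda$, (6) and (8) give $|V_k|+|V_{k-1}|\lesssim1/k$, while $|V_k-V_{k-1}|\le2\lambda$. Hence $|V_k^2-V_{k-1}^2|\lesssim\lambda/k$.

Now $|v_j|^2=2\sum_le_lV_j(\lambda_l)^2/\lambda_l$, where $e_l=e_l(x_0)$. So (4) implies
$$\sum_{\rm slow}e_l\lambda_l\lesssim k^{-2}\sum_{\rm fast}e_l\le8\sum_{\rm fast}e_l\min(\lambda_l,m^{-2}).$$
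Thus the fast modes carry a fixed fraction of $\Phi_m(x_0)$.

It remains to show that $P_{k-1}^2,P_k^2\le1-c$ for fast $\lambda$. If $\lambda>\frac1{72}$, this follows from the cosine factor in (6). Otherwise, $J=\lfloor(8\lambda)^{-1/2}\rfloor$ satisfies $3\le J\le k-1$. For $2\le j\le J$ we have $S_j\ge V_j/\sqrt\lambda\gtrsim j\sqrt\lambda$. By (7), $E_J\le1-c\lambda J^2$, and $\lambda J^2\asymp1$. Since $P_j^2\le E_j\le E_J$ for $j\ge J$, the proof is complete. ∎

### 4.2 The Speed Rule Is Never Late

**Lemma 12.** *Under the speed rule, an epoch has length $O(\sqrt\kappa)$ unless its starting point satisfies $Hx_0=x_0$. In that case, $x_k=0$ for all $k\ge1$.*

*Proof.* Let $J=\max(\lceil\sqrt\kappa\rceil,k_{\min})$. By (8), there is an absolute integer $B$ such that $E_{BJ}\le E_J/2$ for all $\theta\ge\theta_0$. Put $q_j=1-\beta_j^2$ and $q=\sum_{J\le j<BJ}q_j$, so that $q\lesssim1$. By (8) again, there is $K\ge BJ$ with $K\lesssim J$ and $4qE_K\le E_J$ for all $\theta\ge\theta_0$. Then (7) gives
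$$\sum_{J\le j<BJ}q_jS_j^2\ge\tfrac12E_J\ge2qS_K^2.\tag{21}$$
Using (6) and summing over the modes, we obtain
$$\sum_{J\le j<BJ}q_j|v_j|^2\ge2q|v_K|^2.$$
If the rule has not fired by step $K$, then $|v_j|\le|v_K|$ for $J\le j\le K$. The last display then forces all these $v_j$ to vanish. By (6) and the first inequality in (21), $x_0$ has no component with $\cos\theta>0$. ∎

### 4.3 Proofs of Theorem 9 and Corollary 10

*Proof of Theorem 9. Upper bounds.* Suppose that $f(x^{(N)})>\varepsilon f(x_0)$. Let $k_1,k_2,\dots$ be the lengths of the epochs up to step $N$, the last possibly incomplete.

For $m\le\sqrt\kappa$ we have $f/\kappa\le\Phi_m\le f/m^2$. By Lemma 11, the number of completed epochs of length at least $m$ is therefore $O(\log\frac\kappa{m^2\varepsilon})$. Summing over $m\le\sqrt\kappa$ gives, for all three rules,
$$\sum_j\min(k_j,\sqrt\kappa)\lesssim\sqrt\kappa\log(1/\varepsilon).\tag{22}$$
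Together with Lemma 12, this proves (ii).

For (i), put $\xi=\kappa^{-1/2}\varepsilon^{-1/3}$. By (6) and (8), there is a constant $D\ge1$ such that an epoch of length $k$ multiplies $f$ by at most $(D\sqrt\kappa/k)^3e^{-k/\kappa}$.

Call an epoch *long* if $k\ge2D\sqrt\kappa$, and let $K$ be the total length of the long epochs. A non-empty product of numbers that are at least $2$ is at least their sum. So if $K>0$, then
$$\varepsilon<(D\sqrt\kappa/K)^3e^{-K/\kappa}.$$
With $h=K/(3\kappa)$, this gives $e^h-1\le he^h\le D\xi$. Hence $K\lesssim\kappa\log(1+\xi)$.

By (22), the other epochs have total length $O(\sqrt\kappa\log(1/\varepsilon))$. This is also $O(\kappa\log(1+\xi))$, because concavity gives $\kappa\log(1+\xi)\ge\sqrt\kappa\log(1+\varepsilon^{-1/3})$.

*Lower bound.* Let $K=\lfloor c_2\kappa\log(1+\xi)\rfloor$, where $c_2$ is a small constant. Given $c_2$, we have $K\ge\sqrt\kappa$ for all large $\kappa$ and small $\varepsilon$. Let $C$ be the constant in the exponent of Proposition 7, and take $c_2\le3/(2C)$. Then
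$$\frac K\kappa\,e^{CK/(3\kappa)}\le c_2\sqrt{1+\xi}\,\log(1+\xi)\le c_2\xi.$$
Proposition 7 thus gives $F_K(\nu_*)\gtrsim\kappa^{-3/2}(c_2\xi)^{-3}=c_2^{-3}\varepsilon$. For small $c_2$, we have $F_K(\nu_*)>2\varepsilon$.

Choose matrices whose angles are quantiles of $\nu_*$, and let $x_0\sim\mathcal N(0,H^{-1})$. By Proposition 3, with probability tending to one as $d\to\infty$, no restart occurs up to step $K$ and $f(x_k)>\varepsilon f(x_0)$ for all $k\le K$.

Finally, we reduce the dimension. By Carathéodory's theorem, some probability measure on $[\theta_0,\pi/2]$ with at most $2K$ atoms has the same values $F_0,\dots,F_K,G_3,\dots,G_K$ as $\nu_*$. Take its atoms as the angles of $H$ and its weights as the $e_l(x_0)$. Then $f(x_k)=F_k(\nu_*)$ and $\nabla f(y_{k-1})\cdot v_k=G_k(\nu_*)$ for these indices. The same conclusion therefore holds in dimension at most $2K$. ∎

*Proof of Corollary 10.* Let $x_*=0$ and $f_*(x)=\frac12x\cdot\nabla^2f(0)x$. The proofs of Lemmas 11 and 12 remain valid if ties $|v_k|=|v_{k-1}|$ are resolved arbitrarily. Since $1$ is not an eigenvalue, there is $N_0\lesssim\sqrt\kappa$ with the following property. Every such run on $f_*$ from $x_0\ne0$ restarts, within $N_0$ steps, at a point $x$ with $f_*(x)\le f_*(x_0)/4$.

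We claim that runs on $f$ started near $0$ have the same property, with $\frac12$ in place of $\frac14$. Otherwise, take a sequence of counterexamples $x_0\to0$. Pass to a subsequence along which $x_0/|x_0|$ converges and the restart times up to $N_0$ are constant. The iterates divided by $|x_0|$ then converge to a run on $f_*$ that obeys the speed rule up to ties. This run has a restart as described above, which contradicts the choice of the sequence.

Thus $f_*$ is halved at restarts that are at most $N_0$ steps apart. In between, the iterates are bounded in norm by a multiple, depending only on $f$ and $N_0$, of the norm of the last such restart point. ∎
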